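# Polynomial $\mathcal N=1$ Superstrings in Zero Dimension and the Non-Perturbative Breakdown of the Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct zero-dimensional two-matrix models with full $\mathcal N=1$ supersymmetry, a polynomial action and a positive measure. The supersymmetry breaks down spontaneously if and only if the polynomial defining the model has a local extremum. The same criterion holds in the double scaling limit, at every multicritical point and for all values of the couplings. We obtain the continuum partition function, order parameters and eigenvalue correlation functions exactly. The breakdown is absent to all orders of the genus expansion and is governed by coupled Painlevé II equations. We also classify the double scaling limits of this class of models.

## 1. Introduction

A superstring theory that describes nature must lose its supersymmetry, and non-perturbative effects are a natural place to look for the cause. In string theory these effects are of order $e^{-c/\kappa}$, where $\kappa$ is the string coupling [2]. They can be computed in the toy models given by double scaling limits of matrix integrals [3]. Supersymmetric models of this kind have been studied in one dimension [4] and in zero dimension [5].

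The zero-dimensional model has a basic difficulty. For a polynomial superpotential, either its partition function is $\pm1$ and the supersymmetry is unbroken, or the partition function vanishes and expectation values are undefined. Nojiri [1] avoided this by using a non-polynomial action with only half of the supersymmetry, and found a breakdown that survives the continuum limit. He expected that a class of $\mathcal N=1$ theories would behave in the same way.

The strongest later results concern the cubic superpotential. Kuroki and Sugino defined expectation values by means of an external field [6]. Endres, Kuroki, Sugino and Suzuki weighted different regions of the eigenvalue integral by phases, which amounts to keeping only positive eigenvalues. They showed that instantons then break the supersymmetry in the double scaling limit [7]. Nishigaki and Sugino [8] identified the partition function of this sector with the Tracy–Widom distribution [9], and also studied an instanton fugacity inserted by hand. The unrestricted partition function of that model is still zero.

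In this paper we give a class of polynomial $\mathcal N=1$ models that needs no such prescription. We solve it for a polynomial of any degree, and we determine exactly when the supersymmetry breaks down and which continuum theories occur. The partition function of [8] is the lowest member of an infinite family. Higher members show a new effect: a transition between supersymmetric and broken phases within the continuum theory.

The superpotential is of O'Raifeartaigh type [10], and its second multiplet supplies the sign of the Nicolai Jacobian. The Gaussian representation of such a sign was used in gauge fixing by Ghiotti, Kalloniatis and Williams [11], with two separate BRST operators. Here it follows from a single superpotential. Related links between the modulus of a Jacobian and broken supersymmetry appear in [12]. The Airy determinants that we meet are known in random matrix theory [9,13,14]. What is new, to our knowledge, is the class of models, the solution of its Ward identities and the classification.

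## 2. The One-Matrix Superstring in Zero Dimension

We first recall the model of [5] and fix the notation. For hermitian $N\times N$ matrices put $(A,A')=N\,{\rm tr}\,AA'$, and use coordinates that are orthonormal for this product. Each bosonic matrix integral carries a factor $(2\pi)^{-N^2/2}$, and each fermionic Gaussian integral is normalized to give the determinant.

Let $f$ be a non-constant real polynomial, and let $L$ be the derivative of the map $X\mapsto f(X)$. In a basis where $X={\rm diag}(x_1,\dots,x_N)$, the operator $L$ multiplies the $(i,j)$ entry by the divided difference $f[x_i,x_j]$, where $f[x,x]=f'(x)$. Thus $L$ is symmetric and

$$\det L=\prod_i f'(x_i)\,\frac{\Delta(f(x))^2}{\Delta(x)^2},\tag{2.1}$$

where $\Delta$ is the Vandermonde determinant.

With an auxiliary matrix $B$ and fermionic matrices $\psi,\bar\chi$, the action is

$$S_1=\tfrac12(B,B)+i(B,f(X))+(\bar\chi,L\psi).\tag{2.2}$$

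It is invariant under $QX=\psi$, $Q\bar\chi=-iB$, $Q\psi=QB=0$. Its partition function is

$$Z_1=\int\prod_i f'(x_i)\,dx_i\;R(x),\qquad R(x)=C_N\,\Delta(f(x))^2\,e^{-\frac N2\sum_i f(x_i)^2}.\tag{2.3}$$

After the Nicolai mapping $\gamma_i=f(x_i)$ [15], $R$ is the normalized eigenvalue density of the Gaussian unitary ensemble (GUE), whose limiting spectrum is $[-2,2]$. Hence $Z_1=\pm1$ when $\deg f$ is odd, and $Z_1=0$ when it is even. In both cases

$$\int (QO)\,e^{-S_1}=0\tag{2.4}$$

for every polynomial $O(X,\psi,\bar\chi,B)$. Indeed, once $B$ and the fermions are integrated out, the integrand is a derivative of a rapidly decreasing function.

The $n$-th critical point is $f(x)\simeq2-x^n$, where a degenerate point of the Nicolai mapping meets the edge of the spectrum. The double scaling limit keeps $N(f(0)-2)^{3/2}$ fixed.

In the $\mathcal N=\frac12$ model of [1] the image of the Nicolai mapping is a ball, and $Z=1-\Gamma(N^2/2,r^2)/\Gamma(N^2/2)$. For $2r^2/N^2=1+\sqrt2\rho/(\kappa N)$, the central limit theorem for the gamma distribution gives

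$$Z\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^{\rho/\kappa}e^{-v^2/2}\,dv.\tag{2.5}$$

This corrects the closed form printed in [1], which equals $1-e^{3/2}/(4\sqrt{2\pi})$ instead of $\frac12$ at $\rho=0$. The conclusion that the supersymmetry breaks down is unaffected. The effect in (2.5) is, however, of order $e^{-\rho^2/2\kappa^2}$ rather than $e^{-c/\kappa}$.

## 3. The Two-Matrix Superstring and the Breakdown of the Supersymmetry

In this section we define the models and state the results. They are derived in Section 4.

Take two multiplets $(X,\psi,\bar\psi,\tilde B)$ and $(Y,\chi,\bar\chi,B)$, with superpotential

$$W=N\,{\rm tr}\;Yf(X).\tag{3.1}$$

The standard $\mathcal N=1$ action for this superpotential is

$$S=S_1+S_2,\qquad S_2=\tfrac12(\tilde B,\tilde B)+i(\tilde B,LY)+(\bar\psi,L\chi)+\Big(\bar\psi,\frac{\partial^2W}{\partial X^2}\psi\Big).\tag{3.2}$$

It is invariant under

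$$\begin{aligned}QX&=\psi,&QY&=\chi,&Q\bar\psi&=-i\tilde B,&Q\bar\chi&=-iB,\\ \bar QX&=-\bar\psi,&\bar QY&=-\bar\chi,&\bar Q\psi&=-i\tilde B,&\bar Q\chi&=-iB.\end{aligned}\tag{3.3}$$

All other variations vanish, and $Q^2=\bar Q^2=\{Q,\bar Q\}=0$. The substitution $(\psi,\bar\psi,\chi,\bar\chi)\to(-\bar\psi,\psi,-\bar\chi,\chi)$ preserves $S$ and turns $Q$ into $\bar Q$, so it suffices to discuss $Q$.

The auxiliary fields and fermions are always integrated first. The fermion determinant is $(\det L)^2$, so the remaining measure is non-negative. As in [1], the supersymmetry is said to break down when $\langle QO\rangle\ne0$ for some $O$. We consider polynomials $O$ in $X,\psi,\bar\chi,B$, all of which have finite expectation values.

Let $\nu(y)$ be the number of real solutions of $f(x)=y$, and let $\nu_0>0$ be a normalization constant. The letter $c$ runs over the local extrema of $f$. We put

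$$\lambda_c=\begin{cases}+2/\nu_0&\text{at a maximum},\\-2/\nu_0&\text{at a minimum},\end{cases}\qquad O_g=N^{-2/3}(\bar\chi,g(X)),\tag{3.4}$$

where $g$ is a polynomial.

**(I) Finite $N$.** *The partition function is the GUE average*

$$Z=\mathbb E\prod_{i=1}^N\nu(\gamma_i)>0.\tag{3.5}$$

*There are strictly positive weights $w_c$, given in (4.7), such that for every $g$*

$$\langle QO_g\rangle=\sum_c\lambda_c\,w_c\,g(c).\tag{3.6}$$

*The supersymmetry therefore breaks down if $f$ has a local extremum. If $f$ has none, then $\langle QO\rangle=0$ for every $O$.*

*The breakdown is spontaneous in the following sense. Add the explicit breaking term $\frac\epsilon2(Y,Y)$ to $S$. Then $\langle O\rangle_\epsilon\to\langle O\rangle$ as $\epsilon\downarrow0$, and there is a Goldstone-fermion pole:*

$$\lim_{\epsilon\downarrow0}\ \epsilon\,\big\langle(Y,\chi)\,O_g\big\rangle_\epsilon=\langle QO_g\rangle.\tag{3.7}$$

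The integral over the fields of $S_2$ only inserts $\prod_i{\rm sgn}f'(x_i)$ into (2.3). This factor is constant near any classical vacuum whose eigenvalues are simple zeros of $f$. The normalized perturbation series about such a vacuum is therefore that of the one-matrix superstring.

We now approach the $n$-th critical point, $n\geq2$, with all its relevant couplings:

$$f(x)=2+N^{-2/3}p\big(N^{2/(3n)}x\big),\qquad p(u)=-u^n+t_{n-2}u^{n-2}+\dots+t_1u+t_0.\tag{3.8}$$

Take $\nu_0=2$ for even $n$ and $\nu_0=1$ for odd $n$, and put $\mathcal Z_N=Z/\nu_0^N$. In (II) and (III), $c$ runs over the extrema of $p$, and $g$ is evaluated on $U=N^{2/(3n)}X$. Define

$$\theta(\xi)=\frac{\#\{u\in\mathbb R:p(u)=\xi\}}{\nu_0}=1-\sum_c\lambda_c\,1_{\xi>p(c)}\quad\text{a.e.}\tag{3.9}$$

Let $a_\xi(x)={\rm Ai}(\xi+x)\in L^2(0,\infty)$, so that $K(\xi,\eta)=a_\xi\cdot a_\eta$ is the Airy kernel. We set

$$T_\theta=\int(\theta(\eta)-1)\,a_\eta\otimes a_\eta\,d\eta,\qquad \mathcal Z[\theta]=\det(1+T_\theta),\qquad K_\theta(\xi,\eta)=a_\xi\cdot(1+T_\theta)^{-1}a_\eta.\tag{3.10}$$

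**(II) The continuum limit.** *For every $n$ and all real $t_0,\dots,t_{n-2}$,*

$$\mathcal Z_N\to\mathcal Z[\theta]>0,\qquad w_c\to K_\theta(p(c),p(c))\ \ge\ \frac{K(p(c),p(c))}{\max\theta}>0.\tag{3.11}$$

*The $k$-point correlation functions of the eigenvalues of $U$ converge to*

$$\prod_{i=1}^k\frac{|p'(u_i)|}{\nu_0}\ \det\big[K_\theta(p(u_i),p(u_j))\big]_{i,j=1}^k.\tag{3.12}$$

*Hence the supersymmetry is broken in the continuum limit if and only if $p$ is not monotone. For even $n$ it is broken at all values of the couplings. When the real zeros of $p'$ are simple, $\partial\ln\mathcal Z/\partial t_k=\lim\langle QO_{u^k}\rangle$.*

Formula (3.12) concerns the matrix in the action itself. In [1] the moments of that matrix diverged, and a modified operator had to be used.

**(III) String equations and weak coupling.** *The limits in (3.11) are*

$$\ln\mathcal Z=-\sum_c\lambda_c\int_0^\infty z\,q_c(z)^2\,dz,\qquad w_c=\int_0^\infty q_c(z)^2\,dz.\tag{3.13}$$

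*The functions $q_c$, constructed in (4.11), are real and smooth on the whole line. They satisfy*

$$q_c''=\Big(z+p(c)+2\sum_{c'}\lambda_{c'}q_{c'}^2\Big)q_c,\qquad q_c(z)\sim{\rm Ai}(z+p(c))\quad(z\to+\infty).\tag{3.14}$$

*If $p$ has extrema, define the string coupling by $\min_cp(c)=\kappa^{-2/3}$. As $\kappa\downarrow0$,*

$$w_c=\frac{e^{-\frac43p(c)^{3/2}}}{8\pi\,p(c)}\big(1+O(\kappa)\big),\qquad \ln\mathcal Z=-\sum_c\lambda_cJ(p(c))+O\big(e^{-8/(3\kappa)}\big),\tag{3.15}$$

*where $J(\xi)=\int_\xi^\infty K(\eta,\eta)\,d\eta\sim e^{-\frac43\xi^{3/2}}/(16\pi\xi^{3/2})$.*

Thus every term of the genus expansion of the free energy and of the order parameters vanishes. The leading breakdown has the stringy size $e^{-4/(3\kappa)}$.

For $n=2$ we have $\theta=1_{\xi<t_0}$, and $\mathcal Z$ is the Tracy–Widom distribution. The result of [7,8] is thus obtained from an unrestricted integral.

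For $n=3$ the supersymmetry is exact when $t_1\le0$. When $t_1=3b^2$ with $b>0$, we have $\theta=3$ on $(t_0-2b^3,t_0+2b^3)$ and $\theta=1$ elsewhere. Since $T_\theta\to0$ as $b\to0$,

$$\lim_{N\to\infty}\langle QO_u\rangle=2b\,(w_b+w_{-b})\sim4K(t_0,t_0)\sqrt{t_1/3}\qquad(t_1\downarrow0).\tag{3.16}$$

The continuum theory therefore has a supersymmetry-breaking transition with exponent $\frac12$. The cubic one-matrix model has no such transition after double scaling [8].

Finally, we drop the special form (3.8). Let $\Theta$ be the set of step functions that have finitely many jumps and non-negative rational values, equal $1$ near $-\infty$, and stay zero once they reach zero.

**(IV) Classification.** *Let $f_N$ be any polynomials of bounded degree, each with a real zero, and take $\nu_0=\nu(0)$.*

1. *The weights $w_c$ in (3.6) remain bounded if and only if, for some constant $C$, no extreme value of $f_N$ lies in $(-2+CN^{-2/3},\,2-CN^{-2/3})$.*
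2. *In that case every subsequence has a further subsequence along which $\mathcal Z_N\to\mathcal Z[\theta_+]\,\mathcal Z[\theta_-]$. Here $\theta_\pm\in\Theta$, and at most one of them reaches zero.*
3. *Every such pair $\theta_\pm$ is realized by polynomials $f_N$ of a fixed degree.*
4. *Different elements $\theta\in\Theta$ give different functions $t\mapsto\mathcal Z[\theta(\cdot-t)]$.*

The two factors come from the two edges of the spectrum. As an example, $\theta=1-\lambda1_{\xi>t}$ belongs to $\Theta$ for every rational $\lambda\le1$. For these values, the instanton fugacity of [8] arises from an ordinary polynomial superpotential.

## 4. The Derivation of the Partition Function and the Order Parameters

### 4.1 The Derivation at Finite $N$

The field $\chi$ occurs only in $(\bar\psi,L\chi)$. Its integral uses up every component of $\bar\psi$ and gives $\det L$, so the last term of $S_2$ drops out. The integrals over $\tilde B$ and $Y$ are Gaussian. Outside the null set $\det L=0$ we obtain, for $\epsilon\ge0$,

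$$\int d\tilde B\,dY\,d\bar\psi\,d\chi\;e^{-S_2-\frac\epsilon2(Y,Y)}=\frac{\det L}{\sqrt{\det(L^2+\epsilon)}}.\tag{4.1}$$

This has modulus at most one. By (2.1), it equals $\prod_i{\rm sgn}f'(x_i)$ at $\epsilon=0$.

The remaining integrand is a polynomial in $X$ times $e^{-(f(X),f(X))/2}$. Hence all $\langle O\rangle$ are finite, and $\langle O\rangle_\epsilon\to\langle O\rangle$ by dominated convergence. The eigenvalue density of $X$ is

$$Z^{-1}R(x)\prod_i|f'(x_i)|.\tag{4.2}$$

Changing variables on each monotone piece of $f$ gives (3.5). If $f$ has no extremum, the sign in (4.1) is constant almost everywhere, and (2.4) gives $\langle QO\rangle=0$.

We next write the averages as determinants. Put $\xi=N^{2/3}(\gamma-2)$ and $\theta(\xi)=\nu(\gamma)/\nu_0$, which agrees with (3.9) for the family (3.8). Let $a^N_\xi\in\mathbb R^N$ be the vector of the first $N$ Hermite functions for the GUE weight, orthonormal in $L^2(d\xi)$. Define $K_N$, $T_{N,\theta}$ and $K_{N,\theta}$ as in (3.10), with $a^N$ in place of $a$. Then

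$$0<1+T_{N,\theta}=\int\theta(\eta)\,a^N_\eta\otimes a^N_\eta\,d\eta\le\max\theta.\tag{4.3}$$

The first inequality is strict because $\theta>0$ on a half-line.

The GUE density in these variables is $P_N=\det[K_N(\xi_i,\xi_j)]/N!$. Andréief's identity reads

$$\int P_N\prod_i\mu(d\xi_i)=\det\int a^N_\xi\otimes a^N_\xi\,\mu(d\xi).$$

Take $\mu=\theta\,d\xi+\sum_{j\le k}z_j\delta_{\xi_j}$ and extract the coefficient of $z_1\cdots z_k$. This gives $\mathcal Z_N=\det(1+T_{N,\theta})$ and

$$\frac{N!}{(N-k)!}\int P_N\prod_{i>k}\theta(\xi_i)\,d\xi_i=\mathcal Z_N\det\big[K_{N,\theta}(\xi_i,\xi_j)\big]_{i,j\le k}.\tag{4.4}$$

The Fredholm expansion of the same determinant gives

$$\mathcal Z_N\det\big[K_{N,\theta}(\xi_i,\xi_j)\big]_{i,j\le k}=\sum_{m\ge0}\frac1{m!}\int\det\big[K_N(\xi_i,\xi_j)\big]_{i,j\le k+m}\prod_{i=k+1}^{k+m}(\theta(\xi_i)-1)\,d\xi_i.\tag{4.5}$$

For (3.8), equations (4.2) and (4.4) show that the correlation functions of $U$ are given by (3.12) with $K_{N,\theta}$ in place of $K_\theta$.

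We turn to the Ward identity. Let $G$ be the derivative of $X\mapsto g(X)$. Then

$$N^{2/3}QO_g=-i(B,g(X))-(\bar\chi,G\psi).$$

Integration over $B$ and the fermions replaces this by

$${\rm Tr}(GL^{-1})-N\,{\rm tr}\,f(X)g(X)=\sum_{i,j}\frac{g[x_i,x_j]}{f[x_i,x_j]}-N\sum_if(x_i)g(x_i).$$

Direct differentiation shows that the right side, multiplied by $R$, equals $\sum_if'(x_i)^{-1}\partial_i\big(g(x_i)R\big)$. Using (4.2) and the symmetry among the eigenvalues, we find

$$N^{2/3}Z\,\langle QO_g\rangle=N\int\prod_{j\ge2}|f'(x_j)|\,dx_j\int dx_1\;{\rm sgn}f'(x_1)\,\partial_1\big(g(x_1)R\big).\tag{4.6}$$

The inner integral reduces to boundary terms at the extrema. It equals $\nu_0\sum_c\lambda_c\,g(c)\,R|_{x_1=c}$. The outer integral is then evaluated by (4.4) with $k=1$. The result is (3.6), with

$$w_c=K_{N,\theta}(\xi_c,\xi_c)\ge\frac{K_N(\xi_c,\xi_c)}{\max\theta}>0,\qquad \xi_c=N^{2/3}(f(c)-2).\tag{4.7}$$

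The inequality follows from (4.3). If $f$ has an extremum, choose $g$ equal to $1$ there and to $0$ at the other extrema. Then $\langle QO_g\rangle\neq0$.

For $\epsilon>0$ the integrand decreases rapidly in both $X$ and $Y$, so the integral of $Q\big(O_g\,e^{-S-\epsilon(Y,Y)/2}\big)$ vanishes. This gives

$$\langle QO_g\rangle_\epsilon=\epsilon\,\langle(Y,\chi)\,O_g\rangle_\epsilon.$$

Letting $\epsilon\downarrow0$ yields (3.7) and completes the proof of (I).

### 4.2 The Large $N$ Limit

Let $\theta\ge0$ be bounded and equal to $1$ near $-\infty$. Then $T_\theta$ is of trace class, with

$$\|T_\theta\|_1\le\int|\theta(\eta)-1|\,K(\eta,\eta)\,d\eta.\tag{4.8}$$

The Airy transform is unitary. Therefore, for $\varphi\in L^2(0,\infty)$,

$$\varphi\cdot(1+T_\theta)\varphi=\int\theta(\eta)\,(a_\eta\cdot\varphi)^2\,d\eta\le(\max\theta)\,\|\varphi\|^2.$$

If $\varphi\ne0$, then $a_\eta\cdot\varphi$ is an analytic function of $\eta$ that is not identically zero, so the integral is strictly positive. Since $T_\theta$ is compact, $1+T_\theta$ is positive and invertible. This proves the inequalities in (3.11). The expansion (4.5) holds for $\mathcal Z[\theta]$, $K_\theta$ and $K$ as well.

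We use the following estimate ([16], Theorem 1.1). For each $C$ there is $\delta>0$ such that

$$K_N(\xi,\eta)=K(\xi,\eta)+O(N^{-2/3})\,e^{-\delta(\xi+\eta)}\qquad\text{uniformly for }\xi,\eta\ge-C.\tag{4.9}$$

By parity, the same estimate holds at the lower edge in the variable $-N^{2/3}(\gamma+2)$.

The two edges decouple (compare [17]). To see this, let $\phi_k(\gamma)$ be the Hermite functions normalized in $L^2(d\gamma)$. The Christoffel–Darboux formula reads

$$K_N=N^{-2/3}\,\frac{\phi_N(\gamma)\phi_{N-1}(\gamma')-\phi_{N-1}(\gamma)\phi_N(\gamma')}{\gamma-\gamma'}.$$

Cramér's inequality gives $|\phi_k|\le N^{1/4}$. Hence $K_N=O(N^{-1/6})$ when $\gamma$ and $\gamma'$ lie at opposite edges.

Now let $\theta_N\geq0$ be uniformly bounded and equal to $1$ for $|\gamma|<2-CN^{-2/3}$. Suppose that $\theta_N$ converges almost everywhere to $\theta_+$ in the upper edge variable, and to $\theta_-$ in the lower one. Hadamard's inequality bounds each determinant on the right of (4.5) by $\prod_iK_N(\xi_i,\xi_i)$. By (4.9), dominated convergence then applies to the whole series. The limiting kernel is block diagonal in the two edges, so the series factorizes. For fixed $\xi_i$ we obtain

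$$\mathcal Z_N\to\mathcal Z[\theta_+]\,\mathcal Z[\theta_-],\qquad\det\big[K_{N,\theta_N}(\xi_i,\xi_j)\big]\to\det\big[K_{\theta_+}(\xi_i,\xi_j)\big].\tag{4.10}$$

For the family (3.8) we have $\theta_+=\theta$, $\theta_-=1$ and $\xi_c=p(c)$. This proves (3.11) and (3.12).

By (3.9), the derivative of $T_\theta$ with respect to the jump position $p(c)$ is $\lambda_c\,a_{p(c)}\otimes a_{p(c)}$. The corresponding derivative of $\ln\mathcal Z$ is thus $\lambda_cw_c$. At a non-degenerate extremum, $\partial p(c)/\partial t_k=c^k$. This proves the last assertion of (II).

### 4.3 The Painlevé Equations and the Weak Coupling Limit

For $0\le\theta\le1$, the formula for $\ln\mathcal Z$ in (3.13) is due to Claeys and Doeraene [14]. Our weights can exceed $1$, so we give a derivation by the standard Marchenko method.

Let $T(x,y)$ be the kernel of $T_\theta$, extended to all real $x,y$, and let $T_z$ be the operator with this kernel on $L^2(z,\infty)$. It is unitarily equivalent to $T_\theta$ with $t_0$ replaced by $t_0+z$. By Section 4.2, $1+T_z$ is invertible for every real $z$.

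Put $A_c(x)={\rm Ai}(x+p(c))$, and define

$$M(z,\cdot)=-(1+T_z)^{-1}T(z,\cdot),\qquad h_c=(1+T_z)^{-1}A_c,$$

$$q_c(z)=h_c(z)=A_c(z)+\int_z^\infty M(z,y)A_c(y)\,dy.\tag{4.11}$$

These functions are real and smooth, and $q_c(z)/A_c(z)\to1$ as $z\to+\infty$.

The weight at the shifted coupling is $w_c(z)=\int_z^\infty A_ch_c\,dy$. Differentiating the equation for $h_c$ gives $\partial_zh_c=-q_c(z)M(z,\cdot)$. Therefore

$$w_c'(z)=-q_c(z)^2.\tag{4.12}$$

We may differentiate $\ln\det(1+T_z)$ either by moving the endpoint $z$ or by moving the jumps of $\theta$. The two results are

$$\partial_z\ln\det(1+T_z)=M(z,z)=\sum_c\lambda_cw_c(z).\tag{4.13}$$

Both $w_c(z)$ and $\ln\det(1+T_z)$ vanish at $z=+\infty$. Integrating (4.12) and (4.13) gives (3.13).

Write $D_x=\partial_x^2-x$. The Airy equation gives $D_xT=D_yT$ and $D_xA_c=p(c)A_c$. Apply $D_z-D_y$ to

$$M(z,y)+T(z,y)+\int_z^\infty M(z,x)\,T(x,y)\,dx=0$$

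and integrate by parts twice. We obtain

$$(1+T_z)\big[(D_z-D_y)M\big]=-V(z)\,T(z,\cdot),\qquad V(z)=-2\frac d{dz}M(z,z).$$

Hence $(D_z-D_y)M=VM$. The same integration by parts in (4.11) gives $(D_z-p(c))\,q_c=Vq_c$. By (4.12) and (4.13), $V=2\sum_c\lambda_cq_c^2$. This is (3.14).

For the weak coupling limit, (4.8) gives

$$\|T_\theta\|_1\le nJ(\kappa^{-2/3})=O\big(e^{-4/(3\kappa)}\big).$$

It follows that

$$K_\theta(\xi,\xi)=K(\xi,\xi)\big(1+O(\|T_\theta\|_1)\big),\qquad\ln\mathcal Z={\rm Tr}\,T_\theta+O\big(\|T_\theta\|_1^2\big),\tag{4.14}$$

where the first estimate is uniform in $\xi$. By (3.9), ${\rm Tr}\,T_\theta=-\sum_c\lambda_cJ(p(c))$. The asymptotics of the Airy function give

$$K(\xi,\xi)=\int_\xi^\infty{\rm Ai}(x)^2\,dx=\frac{e^{-\frac43\xi^{3/2}}}{8\pi\xi}\big(1+O(\xi^{-3/2})\big).$$

This proves (3.15) and completes (III).

### 4.4 The Classification of the Limits

Let $\varrho_N$ be the normalized mean eigenvalue density of the GUE. Götze and Tikhomirov [18] proved that there are constants $C_1,C_2$ such that

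$$\Big|\varrho_N(\gamma)-\frac{\sqrt{4-\gamma^2}}{2\pi}\Big|\le\frac{C_1}{N(4-\gamma^2)}\qquad\text{for }|\gamma|\le2-C_2N^{-2/3}.$$

Thus $K_N(\xi,\xi)=N^{1/3}\varrho_N(\gamma)$ diverges whenever $N^{2/3}(2-|\gamma|)\to+\infty$. Since $\max\theta\le\deg f_N$, the bound (4.7) shows that the condition in statement 1 is necessary.

Conversely, suppose that the condition holds. The degrees are bounded, so we can pass to a subsequence on which $\nu_0$ is constant and each extreme value converges in $[-C,+\infty]$ in its edge variable. Then $\theta_N$ converges almost everywhere at the two edges to step functions $\theta_\pm$ with values in $\nu_0^{-1}\mathbb Z_{\geq0}$.

The set on which $\nu>0$ is an unbounded interval. Hence $\theta_\pm\in\Theta$, and at most one of them reaches zero. Statement 2 now follows from (4.10).

All these limits are positive, so $\mathcal Z_N$ is bounded away from zero. Equation (4.5) and Hadamard's inequality give

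$$w_c\le\mathcal Z_N^{-1}K_N(\xi_c,\xi_c)\exp\int|\theta_N(\eta)-1|\,K_N(\eta,\eta)\,d\eta.$$

This is bounded by (4.9), which completes statement 1.

For statement 3 we use a theorem of Davis [19]. Given real numbers $v_1>v_2<v_3>\cdots$, $l$ in all, there is a real polynomial of degree $l+1$ whose successive extreme values are $v_1,\dots,v_l$.

Replacing $f$ by $-f$ if necessary, we may assume that $\theta_-$ has no zero. Choose $\nu_0$ so that $\nu_0\theta_\pm/2$ are integer-valued, and put

$$m(y)=\begin{cases}1,&y<-3,\\ \frac{\nu_0}2\,\theta_-\big(-N^{2/3}(y+2)\big),&-3<y<0,\\ \frac{\nu_0}2\,\theta_+\big(N^{2/3}(y-2)\big),&0<y<3,\\ 0,&y>3.\end{cases}$$

For large $N$, decomposing $m$ into level sets gives

$$m=1_{(-\infty,\beta)}+\sum_{j=1}^k1_{(\alpha_j,\beta_j)}\quad\text{a.e.},\qquad\alpha_1\le\dots\le\alpha_k,\quad\alpha_j<\beta_j\le\beta,$$

with $k$ independent of $N$. The sequence $\beta_1,\alpha_1,\dots,\beta_k,\alpha_k,\beta$ alternates. It is therefore the sequence of extreme values of a polynomial $f_N$ of degree $2k+2$.

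The decreasing pieces of $f_N$ cover the intervals $(\alpha_j,\beta_j)$ and $(-\infty,\beta)$. Since $f_N\to-\infty$ at both ends, each regular level is crossed equally often upward and downward. Thus $\nu=2m$ almost everywhere, and (4.10) gives the required limit.

For statement 4, take $\theta\ne\theta'$ in $\Theta$, shift both by $t$, and let $\theta_\tau=\tau\theta+(1-\tau)\theta'$. Then

$$\ln\frac{\mathcal Z[\theta]}{\mathcal Z[\theta']}=\int_0^1d\tau\int(\theta-\theta')(\xi)\,K_{\theta_\tau}(\xi,\xi)\,d\xi.$$

Before the shift, let $\xi_*$ be the left end of the first interval on which $\theta-\theta'$ takes a non-zero value $\omega$. As $t\to+\infty$, the estimate (4.14) applies uniformly in $\tau$. Moreover $J(t+\xi_*+\delta)/J(t+\xi_*)\to0$ for every $\delta>0$. The right side is therefore $\omega J(t+\xi_*)(1+o(1))$, which is not zero. This completes (IV).

## 5. Summary

We have shown that the superpotential $N\,{\rm tr}\,Yf(X)$ defines $\mathcal N=1$ matrix models with a polynomial action and a positive measure. Their supersymmetry breaks down spontaneously exactly when $f$ has an extremum. Each extremum gives one order parameter and, in the continuum limit, one of the coupled Painlevé II equations. These models form a class of the kind expected in [1], and their continuum partition functions are classified by the step functions in $\Theta$.

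Two matrices are the minimum for a polynomial single-trace model, by (2.3) and (2.4). The mechanism is also special to $\mathcal N=1$. For a holomorphic polynomial superpotential, the Nicolai mapping makes $Z$ the number of preimages of a generic point, which is an integer and cannot vary continuously with the couplings.

The classification covers the family (3.1), with the order parameters normalized as in the double scaling limit at the spectral edges. We have not considered other scalings in the interior of the spectrum, nor have we identified a world-sheet description of the theories with $n\ge3$.
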